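\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\udim}{\underline{\dim}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}

\title{\bf Richardson Varieties and Determinantial Modules for the Subdivisions of MV Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

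\begin{abstract}
Boretsky, Dykes and Kamnitzer subdivided every Mirkovi\'c--Vilonen polytope of type A into Bruhat interval polytopes. They asked what these subdivisions mean for MV cycles, for KLR modules, or for preprojective algebra modules. We give an answer in all three settings, in every finite type (simply laced for preprojective algebras). Each piece is the moment polytope of a Richardson variety, onto which the MV cycle flows under a twisted loop rotation. The subdivision itself comes from a flat degeneration of a torus orbit closure. Each piece also cuts a root of a determinantial module out of the simple KLR module, and a rigid subquotient out of the preprojective algebra module.
\end{abstract}

\tableofcontents

\section{Introduction}

A convex polytope attached to a variety or a module is useful to the extent that its parts can be read back into the object. For faces this is usually possible. This paper concerns a case where it is also possible for the cells of a subdivision.

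Mirkovi\'c--Vilonen (MV) polytopes were introduced by Anderson \cite{And} as the moment polytopes of MV cycles in the affine Grassmannian. Kamnitzer \cite{Kam} characterized them by the tropical Pl\"ucker relations. The same polytopes were later found to be the Harder--Narasimhan polytopes of generic modules over preprojective algebras \cite{BK,BKT}, and the character polytopes of simple modules over Khovanov--Lauda--Rouquier (KLR) algebras \cite{TW}. In these three settings the faces correspond to Levi restriction, to Harder--Narasimhan filtrations and to cuspidal decompositions respectively.

Recently Boretsky, Dykes and Kamnitzer \cite{BDK} found structure in the interior. Using the positive tropical flag variety \cite{BEW}, they proved that an MV polytope of type A is subdivided into translated scaled Bruhat interval polytopes, indexed by its \emph{active intervals}. In \cite[\S 1.4]{BDK} they pose the problem of understanding the meaning of these subdivisions in any one of the three settings above. We solve this problem in all three.

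\subsection{Main results and future projects}

Let $G$ be a simply connected semisimple complex group with Weyl group $W$. Let $P$ be an MV polytope with vertices $\mu_w$, $w\in W$, where $\mu_e=0$. The remaining notation is fixed in Section 2. A Bruhat interval $[u,v]$ is \emph{active in $P$, with datum $(\lambda,\nu)$}, if
\begin{align*}
\mu_w&=\nu-w\lambda &&\text{for } w\in[u,v],\\
\langle w\rho,\ \mu_w-\nu+w\lambda\rangle&>0 &&\text{for } w\notin[u,v].
\end{align*}
This is \cite[Definition 2.2]{BDK} with the sign of $\lambda$ reversed, so that $\lambda$ will be dominant. The corresponding \emph{piece} is
$$P[u,v]=\conv\{\mu_w : w\in[u,v]\}.$$
The conditions are rational and linear, so every active interval has a rational datum. It need not have an integral one (Example \ref{B2}). We will see that every $\nu$ belongs to the datum of exactly one active interval.

In the three theorems below, $[u,v]$ is active in $P$ with rational datum $(\lambda,\nu)$.

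Let $Z$ be the MV cycle of $P$, and $Z^\circ\subset Z$ its dense GGMS stratum. Choose an integer $k>0$ such that $k\nu$ is a cocharacter of the maximal torus $T$. Consider the twisted loop rotation and its limits
$$\theta_\nu(z)\,[g(t)]=[z^{-k\nu}g(z^kt)],\qquad p_\nu=\lim_{z\to0}\theta_\nu(z)\,p .$$
Let $\mathsf P_\lambda\supset B$ be the parabolic subgroup whose Weyl group is the stabilizer of $\lambda$.

\begin{theorem}\label{cyclethm}
\begin{enumerate}
\item The closure $Z_\nu$ of $\{p_\nu:p\in Z^\circ\}$ is a connected component of the fixed locus of $\theta_\nu$ in $Z$. It is $T$-equivariantly isomorphic to the Richardson variety of $[u,v]$ in $G/\mathsf P_\lambda$, and its moment polytope is $P[u,v]$.
\item Let $p\in Z^\circ$. The moment polytope of $\overline{Tp_\nu}$ is $P[u,v]$. The flat limit of $\overline{Tp}$ under the loop rotation $t\mapsto zt$, $z\to0$, is as a set the union of the varieties $\overline{Tp_{\nu'}}$ over all rational $\nu'$.
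\end{enumerate}
\end{theorem}

Next let $L$ be the simple KLR module with polytope $P$. For a dominant integral $\kappa$ and $x\le y$, let $\mathsf D(x\kappa,y\kappa)$ be the determinantial module of \cite{KKOP}. It is the simple module whose character is the matrix coefficient between the extremal vectors of weights $x\kappa$ and $y\kappa$.

\begin{theorem}\label{KLRthm}
Let $u\le x\le y\le v$ in the Bruhat order. The restriction of $L$ to the weights $(\mu_x,\ \mu_y-\mu_x,\ \mu_{w_0}-\mu_y)$ is a simple module $L_x\boxtimes L_{x,y}\boxtimes L^y$. For every integer $k>0$ such that $k\lambda$ is integral,
$$L_{x,y}^{\circ k}\cong \mathsf D(kx\lambda,\,ky\lambda).$$
In particular $L_{x,y}$ is real, that is, $L_{x,y}\circ L_{x,y}$ is simple.
\end{theorem}

Finally suppose that $G$ is simply laced, with preprojective algebra $\Pi$. The polytope $\Pol(X)$ of a $\Pi$-module $X$ is the convex hull of the dimension vectors of its submodules. Each vertex is the dimension vector of a unique submodule. For a dominant integral $\kappa$, let $I(\kappa)$ be the injective module whose socle multiplicities are the Dynkin labels of $\kappa$. It has a unique submodule $I_{w\kappa}$ of dimension vector $\kappa-w\kappa$.

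\begin{theorem}\label{prethm}
Let $X$ be any $\Pi$-module with $\Pol(X)=P$, for example a generic point of the component attached to $P$. Let $X_w$ be its submodule of dimension vector $\mu_w$. If $u\le x\le y\le v$ in the Bruhat order, then $X_x\subset X_y$. The module $X_y/X_x$ is rigid, and for every integer $k>0$ such that $k\lambda$ is integral,
$$(X_y/X_x)^{\oplus k}\cong I_{ky\lambda}/I_{kx\lambda}.$$
\end{theorem}

Cuspidal decompositions \cite{Kle,McN,TW} and Harder--Narasimhan filtrations \cite{BKT} correspond to chains in the \emph{weak} order, which run along the boundary of $P$. The theorems give such decompositions for paths through the interior.

\begin{corollary}\label{chaincoro}
Let $e=x_0\le x_1\le\dots\le x_r=w_0$ be a Bruhat chain in which any two consecutive elements lie in a common active interval. Then the restriction of $L$ along $\mu_{x_1},\dots,\mu_{x_{r-1}}$ is the outer product of the real simple modules $L_{x_{l-1},x_l}$, and $L$ is a quotient of their convolution product. In simply laced type, the $X_{x_l}$ form a filtration of $X$ with rigid subquotients.
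\end{corollary}

The proofs rest on the following fact: $\nu-\conv(W\lambda)$ is the smallest translated Weyl polytope with center $\nu$ that contains $P$, and the active interval records which of its vertices lie in $P$. Containment in a Weyl polytope that shares the vertex $\mu_e$ is Anderson's criterion for the crystal $B(\lambda)$ \cite{And}. In that one-sided setting, Naito and Sagaki \cite{NS} related extremal weights to Demazure crystals. The subquotients of injective modules in Theorem \ref{prethm} are those attached to Richardson varieties by Leclerc \cite{Lec}. The link between degenerations of toric varieties and regular subdivisions goes back to \cite{KSZ}.

As a preliminary step we need the subdivisions themselves outside type A, where their existence was anticipated in \cite{BDK}. We obtain them in Section 3. We do not consider the converse statement of \cite{BDK}, that only MV polytopes admit such subdivisions.

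In the future it would be interesting to treat Kac--Moody types. We also do not know whether an inclusion $X_x\subset X_y$, for a Bruhat cover $x<y$, forces $x$ and $y$ to lie in a common active interval.

\subsection{Organization}

Section 2 contains background material. In Section 3 we describe active intervals by valuations on the flag variety. Sections 4, 5 and 6 treat MV cycles, KLR modules and preprojective algebra modules. Section 7 gives two examples.

\section{MV polytopes and the affine Grassmannian}

\subsection{Notation}

Fix opposite Borel subgroups $B,B^-$ containing $T$, with unipotent radicals $U,U^-$. Let $Q=X_*(T)$ and $\mathfrak a=Q\otimes\mathbb R$. We write $\alpha_i\in Q$ for the simple coroots of $G$, $h_i\in\mathfrak a^*$ for its simple roots, $\omega_i\in \mathfrak a^*$ for its fundamental weights, and $\rho=\sum\omega_i$. Thus the $\alpha_i$ are the simple roots of the Langlands dual Lie algebra $\mathfrak g^\vee$. Let $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$.

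An element $\lambda\in\mathfrak a$ is dominant if all $h_i(\lambda)\geq0$, and integral if all $h_i(\lambda)\in\mathbb Z$. For dominant $\lambda$, the Weyl polytope is
$$C_\lambda=\conv(W\lambda)=\{\kappa:\langle w\omega_i,\kappa\rangle\le\langle\omega_i,\lambda\rangle\text{ for all }w,i\}.$$
Fix a $W$-invariant Euclidean norm on $\mathfrak a$. The points of $C_\lambda$ have norm at most $|\lambda|$, with equality only on $W\lambda$.

Let $V_i$ be the representation of $G$ with highest weight $\omega_i$ and highest weight vector $\mathbf e_i$. For $\gamma\in W\omega_i$, let $\ell_\gamma\in V_i^*$ be the coordinate on the $\gamma$-weight line. We normalize it so that $\Delta_\gamma(g)=\ell_\gamma(g\mathbf e_i)$ is the usual generalized minor.

The affine chart $O_w=wU^-B/B$ of $G/B$ is the set where $\Delta_{w\omega_i}\ne0$ for all $i$. A cocharacter of $T$ contracts it to $wB$. Hence a closed $T$-stable subset contains $wB$ if and only if it meets $O_w$. The Richardson variety
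$$R_{u,v}=\overline{B^-uB/B}\cap\overline{BvB/B}$$
contains $wB$ exactly when $w\in[u,v]$.

\subsection{MV polytopes}

A (lattice) GGMS polytope is the convex hull $P$ of points $\mu_w\in Q$ such that $\mu_e=0$ and
$$\mu_{ws_i}-\mu_w=c_{w,i}\,w\alpha_i,\qquad c_{w,i}\geq 0.$$
The point $\mu_w$ is the unique minimum of $w\rho$ on $P$. The segment from $\mu_w$ to $\mu_{ws_i}$ is a point or an edge. The minimum of $w\omega_i$ on $P$ is $M_{w\omega_i}=\langle w\omega_i,\mu_w\rangle$, and
\begin{equation}\label{edge}
c_{w,i}=M_{w\omega_i}-M_{ws_i\omega_i}-\sum_jh_i(\alpha_j)M_{w\omega_j}.
\end{equation}
We call $P$ an MV polytope if the numbers $M_\gamma$ satisfy the tropical Pl\"ucker relations. These are the $(\min,+)$ versions of the Pl\"ucker relations among the $\Delta_\gamma$ in \cite[\S4]{BZ}. Positive integer multiples of MV polytopes are MV polytopes.

Fix a reduced word $(i_1,\dots,i_n)$ for $w_0$, and put
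$$\sigma_l=s_{i_1}\cdots s_{i_l},\qquad\gamma_l=\sigma_l\omega_{i_l},\qquad z_l=\Delta_{\gamma_l}/\Delta_{\omega_{i_l}}.$$

\begin{prop}[\cite{BZ,Kam}]\label{chartprop}
The $z_l$ are algebraically independent and generate the field $\C(G/B)$. For $\gamma\in W\omega_i$, the function $\Delta_\gamma/\Delta_{\omega_i}$ is a subtraction-free expression in the $z_l$. For an MV polytope, $M_\gamma$ is the value of the tropicalization of this expression at $(M_{\gamma_1},\dots,M_{\gamma_n})$. In particular an MV polytope is determined by its vertices $\mu_{\sigma_1},\dots,\mu_{\sigma_n}$.
\end{prop}

\subsection{MV cycles}

Let $\KK=\C((t))$, $\OO=\C[[t]]$ and $Gr=G(\KK)/G(\OO)$. For a vector with coefficients in $\KK$, we write $\ord$ for the lowest power of $t$ that occurs in it. The moment polytope of a closed $T$-stable subvariety of $Gr$ is the convex hull of those $\mu\in Q$ for which it contains $t^\mu$.

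Let $S_w^\mu=(wU^-w^{-1})(\KK)\,t^\mu$. Since $wU^-w^{-1}$ fixes $\ell_{w\omega_i}$, we have
\begin{equation}\label{covector}
\ord(\ell_{w\omega_i}\circ g)=\langle w\omega_i,\mu\rangle\qquad\text{for }[g]\in S_w^\mu .
\end{equation}

\begin{prop}[\cite{Kam}]
Let $P$ be an MV polytope and $Z^\circ=\bigcap_wS_w^{\mu_w}$. The closure $Z$ of $Z^\circ$ is an MV cycle. In particular it is an irreducible projective variety. Its moment polytope is $P$.
\end{prop}

Both $Z^\circ$ and $Z$ are stable under $T$ and under loop rotation. From now on $P$ denotes an MV polytope.

\section{Active intervals via valuations}

\subsection{Centers of monomial valuations}

Given $r\in\mathbb R^n$, the \emph{monomial valuation} with $\val(z_l)=r_l$ is the valuation of $\C(G/B)$ defined on polynomials by
$$\val\Big(\sum c_az^a\Big)=\min\{a\cdot r:c_a\ne0\}.$$
Since $G/B$ is proper, it has a center, which is a closed irreducible subvariety.

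\begin{lemma}\label{centerlemma}
The center of a monomial valuation is a Richardson variety.
\end{lemma}

\begin{proof}
Choose root vectors $E_{\pm\delta}$ of $G$ which are dual under the Killing form. The formula
$$\{f,g\}=\sum_{\delta>0}\big(E_\delta f\cdot E_{-\delta}g-E_{-\delta}f\cdot E_\delta g\big)$$
defines a biderivation of $\C(G/U)$. On $\C(G/B)$ it is the standard Poisson bracket, up to a scalar. By \cite[Theorem 0.4]{GY}, the $T$-orbits of its symplectic leaves are the open Richardson varieties $B^-uB/B\cap BvB/B$.

We first check that the $z_l$ are log-canonical; compare \cite{KZ}. Let $f=\Delta_{\sigma_l\omega_i}$ and $g=\Delta_{\sigma_m\omega_j}$ with $0\le l\le m$. The functions $f$, $g$ and $fg$ are weight vectors and eigenvectors of the Casimir operator. Therefore
$$\sum_{\delta>0}\big(E_\delta f\cdot E_{-\delta}g+E_{-\delta}f\cdot E_\delta g\big)\in\C fg .$$
The vectors $f$ and $g$ are extremal, of weights $-\sigma_l\omega_i$ and $-\sigma_m\omega_j$. If $E_{-\delta}f\ne0$, then $\sigma_l^{-1}\delta<0$. In that case $\sigma_m^{-1}\delta<0$ as well, and so $E_\delta g=0$. Hence $\{f,g\}\in\C fg$, and it follows that $\{z_l,z_m\}\in\C z_lz_m$.

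The operators $z_l\,\partial/\partial z_l$ do not decrease a monomial valuation. Thus $\val\{f,g\}\geq\val f+\val g$ for all rational functions $f,g$. On a chart $O_w$ that meets the center, all regular functions have $\val\geq0$, and the center is cut out by those with $\val>0$. So its ideal is a Poisson ideal, and it is a union of symplectic leaves. It is $T$-stable because the $z_l$ are weight vectors. Hence it is a union of open Richardson varieties. Being closed and irreducible, it is the closure of one of them.
\end{proof}

\subsection{The active interval of a point}

For $\nu\in\mathfrak a$, put $m_\gamma=M_\gamma-\langle\gamma,\nu\rangle$, and define $\lambda=\lambda(\nu)$ by
$$\langle\omega_i,\lambda\rangle=-\min_{\gamma\in W\omega_i}m_\gamma .$$
Let $\val_\nu$ be the monomial valuation with $\val_\nu(z_l)=m_{\gamma_l}-m_{\omega_{i_l}}$.

\begin{prop}\label{activeprop}
Let $R_{u,v}$ be the center of $\val_\nu$. Then $\lambda$ is dominant, $\nu-P\subset C_\lambda$, and the following are equivalent for $w\in W$:
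\begin{enumerate}
\item $w\in[u,v]$;
\item $m_{w\omega_i}=-\langle\omega_i,\lambda\rangle$ for all $i$;
\item $\mu_w=\nu-w\lambda$;
\item $\nu-w\lambda\in P$.
\end{enumerate}
The interval $[u,v]$ is active with datum $(\lambda,\nu)$. Conversely, if $[u',v']$ is active with datum $(\lambda',\nu)$, then $[u',v']=[u,v]$ and $\lambda'=\lambda$.
\end{prop}

\begin{proof}
For $\gamma,\gamma'\in W\omega_i$ we have $\val_\nu(\Delta_\gamma/\Delta_{\gamma'})=m_\gamma-m_{\gamma'}$. For $\nu=0$ this is Proposition \ref{chartprop}. Changing $\nu$ shifts the valuation of any weight vector linearly in its weight, which gives the general case.

The center meets $O_u$, and $\Delta_\gamma/\Delta_{u\omega_i}$ is regular on $O_u$. Hence $m_\gamma\geq m_{u\omega_i}$ for $\gamma\in W\omega_i$, with equality exactly when $\Delta_\gamma$ does not vanish identically on the center. So (2) says that the center meets $O_w$, which is (1). Also (2) and (3) are equivalent, because $m_{w\omega_i}=\langle w\omega_i,\mu_w-\nu\rangle$.

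By the definition of $\lambda$, every $\kappa\in\nu-P$ satisfies $\langle w\omega_i,\kappa\rangle\le\langle\omega_i,\lambda\rangle$ for all $w$ and $i$. Take $w=us_i$ and $\kappa=\nu-\mu_{us_i}=u(\lambda-c_{u,i}\alpha_i)$. This gives $h_i(\lambda)\geq c_{u,i}\geq0$. So $\lambda$ is dominant and $\nu-P\subset C_\lambda$. The point $\nu-w\lambda$ minimizes $w\rho$ on $\nu-C_\lambda$, so it equals $\mu_w$ whenever it lies in $P$. Thus (3) and (4) are equivalent.

Finally,
$$\langle w\rho,\ \mu_w-\nu+w\lambda\rangle=\sum_i\big(m_{w\omega_i}+\langle\omega_i,\lambda\rangle\big),$$
which is positive for $w\notin[u,v]$. So $[u,v]$ is active. Any interval with a datum $(\lambda',\nu)$ is the set of $w$ that minimize $\langle w\rho,\mu_w-\nu\rangle$, so it equals $[u,v]$. Then $u\lambda'=\nu-\mu_u=u\lambda$.
\end{proof}

By (4), the interval $[u,v]$ is a union of cosets of the stabilizer of $\lambda$. So $R_{u,v}$ is the preimage of a Richardson variety in $G/\mathsf P_\lambda$. The latter is the variety in Theorem \ref{cyclethm}.

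\begin{corollary}\label{Delaunay}
The piece $P[u,v]$ is the convex hull of the points of $P$ farthest from $\nu$. The pieces of all active intervals are the cells of a regular subdivision of $P$, namely its farthest-point Delaunay subdivision.
\end{corollary}

\begin{proof}
Since $\nu-P\subset C_\lambda$, the farthest points are those in $\nu-W\lambda$. By Proposition \ref{activeprop} they are the $\mu_w$ with $w\in[u,v]$. They are also the vertices that maximize $\frac12|\mu_w|^2-(\mu_w,\nu)$. So, as $\nu$ varies, we obtain the projections of the upper faces of $\conv\{(\mu_w,\frac12|\mu_w|^2)\}$.
\end{proof}

\section{Degenerations inside Mirkovi\'c--Vilonen cycles}

Fix a rational $\nu$, with $\lambda$ and $[u,v]$ as above, and an integer $k>0$ with $k\nu\in Q$. Then $k\lambda\in Q$ as well. The map
$$\iota:Gr\to Gr,\qquad [g(t)]\mapsto[t^{-k\nu}g(t^k)]$$
is a $T$-equivariant monomorphism, so it is a closed embedding on the projective variety $Z$. It turns $\theta_\nu$ into the ordinary loop rotation.

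Recall that the limit under loop rotation defines a retraction of each orbit $G(\OO)t^{-\kappa}$ onto $Gt^{-\kappa}$. The latter is a connected component of the fixed locus. For $\kappa$ dominant it is isomorphic to $G/\mathsf P_\kappa$.

\subsection{Points of the GGMS stratum and flags}

Call $g\in G(\KK)$ \emph{adapted} if $[g]\in Z^\circ$ and $\ord\Delta_\gamma(g)=M_\gamma$ for all $\gamma$. The next lemma is a form of the parametrizations of MV cycles in \cite{Kam,GS}.

\begin{lemma}\label{adaptedlemma}
Every point of $Z^\circ$ has an adapted representative. Conversely, if $g\in G(\KK)$ satisfies $\ord\Delta_\gamma(g)=M_\gamma$ for all $\gamma$, then $gU(\KK)$ contains an adapted element.
\end{lemma}

\begin{proof}
If $[g]\in Z^\circ$, then $gh$ is adapted for general $h\in G$. This follows from \eqref{covector}, because $G\mathbf e_i$ spans $V_i$.

For the converse, no $\Delta_{w\omega_j}(g)$ vanishes. So $gU(\KK)$ contains a unique element $g_w$ of $\dot wB^-(\KK)$. Write $g_w=\dot w\,b\,\tau$ with $b\in U^-(\KK)$ and $\tau\in T(\KK)$. Then $\ord\tau^{\omega_j}=M_{w\omega_j}$ for all $j$, so $[g_w]\in S_w^{\mu_w}$.

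Let $x_i,y_i$ be the root subgroups of $\pm h_i$. Write $b=b'y_i(a)$, with $b'$ in the unipotent radical of the minimal parabolic subgroup $\langle B^-,\dot s_i\rangle$. Then $\ord a=M_{ws_i\omega_i}-M_{w\omega_i}$. A computation in $SL_2$ gives $y_i(a)x_i(-a^{-1})\in\dot s_iB^-(\KK)$. Hence
$$g_{ws_i}=g_w\,x_i(-a^{-1}\tau^{-h_i}).$$
By \eqref{edge}, the argument of $x_i$ has order $c_{w,i}\geq0$. So all the points $[g_w]$ coincide, and $g_e$ is adapted.
\end{proof}

For an adapted $g$, put $g'=t^{-k\nu}g(t^k)$. Let $F(g)\in G/B$ be the limit of $g'B$ as $t\to0$.

\begin{lemma}\label{limitlemma}
Let $g$ be adapted, $p=[g]$ and $F=F(g)$.
\begin{enumerate}
\item The $T$-fixed points of $\overline{TF}$ are the $wB$ with $w\in[u,v]$. In particular $F\in R_{u,v}$.
\item We have $\iota(p)\in G(\OO)t^{-k\lambda}$ and $\iota(p_\nu)=F\cdot t^{-k\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
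(1) The line $F\mathbf e_i$ is spanned by the leading coefficient of $g'\mathbf e_i$, and $\ord\Delta_\gamma(g')=km_\gamma$. Since $F$ lies in some chart $O_w$, the order of $g'\mathbf e_i$ is attained on an extremal coordinate. Hence
\begin{equation}\label{order}
\ord(g'\mathbf e_i)=-k\langle\omega_i,\lambda\rangle ,
\end{equation}
and $\Delta_\gamma(F)\neq0$ exactly when $m_\gamma$ is minimal in its $W$-orbit. By Proposition \ref{activeprop}, $F\in O_w$ exactly when $w\in[u,v]$. The Schubert cell and the opposite Schubert cell containing $F$ are both indexed by fixed points of $\overline{TF}$. So $F\in R_{u,v}$.

(2) Write $g'=g_1t^{-\kappa}g_2$ with $g_1,g_2\in G(\OO)$ and $\kappa$ dominant. For $\gamma\in W\omega_i$, the covector $\ell_\gamma\circ g'$ has order at least $-\langle\omega_i,\kappa\rangle$. Equality holds if $\Delta_\gamma(g_1(0))\neq0$, which happens for some $\gamma$. By \eqref{covector} this order is $km_\gamma$. Taking the minimum over $\gamma$ gives $\kappa=k\lambda$. Hence $\iota(p_\nu)=g_1(0)t^{-k\lambda}$.

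By \eqref{order}, the vector $t^{-\kappa}g_2\mathbf e_i$ has order $-\langle\omega_i,\kappa\rangle$. So its leading coefficient lies in the highest eigenspace of $\kappa$ in $V_i$. That eigenspace is fixed pointwise by the unipotent radical of $\mathsf P_\lambda$. As this holds for all $i$, the unipotent radical fixes the flag $g_1(0)^{-1}F$. This flag therefore lies in $\mathsf P_\lambda/B$, and $F\cdot t^{-k\lambda}=g_1(0)t^{-k\lambda}$.
\end{proof}

\begin{lemma}\label{denselemma}
The flags $F(g)$, for adapted $g$, are dense in $R_{u,v}$.
\end{lemma}

\begin{proof}
By Proposition \ref{chartprop}, for general $a\in(\C^*)^n$ there is a point $g_a\in U^-(\KK)$ with $z_l(g_a)=a_lt^{M_{\gamma_l}}$, and it satisfies $\ord\Delta_\gamma(g_a)=M_\gamma$ for all $\gamma$. By Lemma \ref{adaptedlemma} we may replace $g_a$ by an adapted element without changing the flag $g_aB$.

The coordinates of $g_a'B$ are $a_lt^{k\val_\nu(z_l)}$. So for any nonzero rational function $f$ we have $\ord f(g_a'B)=k\val_\nu(f)$ when $a$ is general. Let $f$ be regular on $O_u$ and not identically zero on the center $R_{u,v}$. Then $\val_\nu(f)=0$, and so $f(F(g_a))\neq0$ for general $a$.
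\end{proof}

\subsection{Fixed components and flat limits}

\begin{proof}[Proof of Theorem \ref{cyclethm}]
By Lemmas \ref{adaptedlemma}--\ref{denselemma}, we have $\iota(Z_\nu)=R_{u,v}\cdot t^{-k\lambda}$. This is the Richardson variety in $G/\mathsf P_\lambda$. Its $T$-fixed points are $t^{-kw\lambda}=\iota(t^{\mu_w})$ for $w\in[u,v]$. By Lemma \ref{limitlemma}, these are also the fixed points of $\iota(\overline{Tp_\nu})$. This gives both moment polytopes.

The set $\iota(Z)\cap G(\OO)t^{-k\lambda}$ contains $\iota(Z^\circ)$ as a dense subset, and it retracts onto $\iota(Z)\cap Gt^{-k\lambda}$. So the last set equals $\iota(Z_\nu)$. Hence $Z_\nu$ is open and closed in the fixed locus of $\theta_\nu$ in $Z$.

It remains to find the flat limit. Write $r_z$ for loop rotation. The closure of
$$\{(\tau r_zp,\ z):\tau\in T,\ z\in\C^*\}$$
in $Z\times\mathbb A^1$ is integral and dominates $\mathbb A^1$, so it is the flat family in question. Its special fiber is $T$-stable and contains every $p_{\nu'}$.

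Conversely, each point of the special fiber is the limit of the translates of $p$ along a formal arc in $T\times\C^*$ whose last coordinate tends to $0$. Such an arc is the product of a convergent arc and a cocharacter $\theta_{\nu'}$. So the point lies in $(T\times\C^*)p_{\nu'}$. This orbit equals $Tp_{\nu'}$, because $\theta_{\nu'}$ fixes $p_{\nu'}$.
\end{proof}

\section{Connections with KLR modules}

\subsection{Characters and their polytopes}

Let $\mathcal U$ be the enveloping algebra of the negative nilpotent subalgebra of $\mathfrak g^\vee$, with Chevalley generators $f_i$. A word $\jj=(j_1,\dots,j_d)$ has weight $\sum\alpha_{j_l}$, and we put $f_\jj=f_{j_d}\cdots f_{j_1}$. We regard elements of the graded dual $A=\bigoplus_{\beta\in Q_+}\mathcal U_\beta^*$ as functions on words, by $\phi(\jj)=\phi(f_\jj)$. The product of $A$ is then the shuffle product.

A word \emph{of} $\phi$ is a word on which $\phi$ is nonzero. It \emph{passes through} $\mu$ if one of its prefixes has weight $\mu$. For homogeneous $\phi\neq0$, let $\Pol(\phi)$ be the convex hull of the points through which its words pass.

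We consider finite-dimensional graded modules over the KLR algebras of $\mathfrak g^\vee$ over $\C$, and we ignore grading shifts. The character $\ch L\in A$ records the dimensions of the word spaces of $L$. The words and the polytope of $L$ are those of $\ch L$. We write $\Res_\mu$ for the exact functor that cuts words at the prefix of weight $\mu$. We use the following results.

\begin{itemize}
\item The characters of the simple modules form a basis of $A$. Convolution $\circ$ is left adjoint to restriction and induces the product of $A$. The Grothendieck ring is dual to the Kostant $\mathbb Z$-form of $\mathcal U$, so it is a polynomial ring over $\mathbb Z$ \cite{KL}.
\item The map $L\mapsto\Pol(L)$ is a bijection from simple modules to MV polytopes \cite{TW}.
\end{itemize}

The arguments for the next lemma are standard \cite{Kle,McN,TW}.

\begin{lemma}\label{vertexlemma}
Let $L$ be simple.
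\begin{enumerate}
\item If $\mu$ is a vertex of $\Pol(L)$, then $\Res_\mu L$ is a simple module $L'\boxtimes L''$, and $L$ is the unique simple quotient of $L'\circ L''$. In particular two words of $L$ through $\mu$ can be spliced at $\mu$ to give a word of $L$.
\item Suppose that a word of $L$ passes through several vertices of $\Pol(L)$. Then the restriction of $L$ along these points is simple. It determines $L$ among the simple modules that have these points as vertices.
\item Some word of $L$ passes through all the vertices $\mu_{\sigma_1},\dots,\mu_{\sigma_n}$ of $\Pol(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a simple submodule $L'\boxtimes L''$ of $\Res_\mu L$. By adjunction $L$ is a quotient of $L'\circ L''$. Consider a shuffle of a word of $L'$ with a word of $L''$ that passes through $\mu$. Unless it is the concatenation, it exchanges a suffix of the first word with a prefix of the second, of the same weight $\kappa\neq0$. Then $\mu\pm\kappa\in\Pol(L)$, which is impossible. So $\Res_\mu(L'\circ L'')=L'\boxtimes L''$. Every nonzero quotient of $L'\circ L''$ has nonzero restriction, and (1) follows.

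(2) Apply (1) at the last of the vertices. The others lie in $\Pol(L')\subset\Pol(L)$, so they are vertices of $\Pol(L')$. Now use induction.

(3) By splicing, it suffices to find a word through the two ends $\mu,\mu'$ of an edge with $\mu'-\mu\in Q_+$. Apply (1) at $\mu$. Then $\mu'=\kappa'+\kappa''$, where $\kappa'$ and $\kappa''$ are weights of prefixes of words of $L'$ and $L''$. The points $\kappa'$ and $\mu+\kappa''$ lie in $\Pol(L)$ and have sum $\mu+\mu'$. So both lie on the edge. Since $\mu-\kappa'\in Q_+$, we get $\kappa'=\mu$. Thus a word of $L''$ passes through $\mu'-\mu$.
\end{proof}

The following property is studied for a general class of bases in \cite{Bau}.

\begin{lemma}\label{hulllemma}
If $\phi=\sum c_L\ch L$ is homogeneous and $c_L\neq0$, then $\Pol(L)\subset\Pol(\phi)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a vertex of the convex hull of all the polytopes $\Pol(L)$ with $c_L\neq0$. By Lemma \ref{vertexlemma}(1), the nonzero modules among the corresponding $\Res_\mu L$ are simple and pairwise distinct. Their characters cannot cancel, so a word of $\phi$ passes through $\mu$.
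\end{proof}

\subsection{Matrix coefficients}

Let $\lambda$ be dominant and integral. Let $V(\lambda)$ be the irreducible representation of $\mathfrak g^\vee$, with its contravariant form. Choose extremal vectors $\vv_{w\lambda}$ with $(\vv_{w\lambda},\vv_{w\lambda})=1$.

We recall the presentation of Demazure modules due to Joseph and Polo \cite{Jos,Polo}. The annihilator of $\vv_{x\lambda}$ in $\mathcal U$ is the left ideal generated by the powers $f_\alpha^{d_\alpha+1}$ of the root vectors. Here $\alpha$ runs over the positive roots of $\mathfrak g^\vee$, and $d_\alpha=\max(0,\langle\alpha^\vee,x\lambda\rangle)$. The same holds for the positive nilpotent subalgebra, with $-\alpha$ in place of $\alpha$.

\begin{lemma}\label{Demazurelemma}
Let $\phi\in A$ be nonzero of weight $\beta$, and let $x\in W$.
\begin{enumerate}
\item If $x\lambda-\Pol(\phi)\subset C_\lambda$, then $\phi(\jj)=(\xi,f_\jj\vv_{x\lambda})$ for some $\xi\in V(\lambda)_{x\lambda-\beta}$.
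\item If $x\lambda+\beta-\Pol(\phi)\subset C_\lambda$, then $\phi(\jj)=(\vv_{x\lambda},f_\jj\eta)$ for some $\eta\in V(\lambda)_{x\lambda+\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x\lambda-(d_\alpha+1)\alpha$ has norm larger than $|\lambda|$, so it lies outside $C_\lambda$. Thus in (1) no word of $\phi$ passes through $(d_\alpha+1)\alpha$, and $\phi$ vanishes on $\mathcal Uf_\alpha^{d_\alpha+1}$. Hence $\phi$ factors through $\mathcal U\vv_{x\lambda}\subset V(\lambda)$.

For (2), apply the same argument to the functional $e_{j_1}\cdots e_{j_d}\mapsto\phi(\jj)$ on the enveloping algebra of the positive nilpotent subalgebra.
\end{proof}

Let $x\le y$. Then $\vv_{y\lambda}\in\mathcal U\vv_{x\lambda}$, so the function
$$D_{x,y}(\jj)=(\vv_{y\lambda},f_\jj\vv_{x\lambda})$$
is nonzero.

\begin{corollary}\label{uniquesimple}
There is exactly one simple module $N$ of weight $x\lambda-y\lambda$ with $x\lambda-\Pol(N)\subset C_\lambda$. Its character is proportional to $D_{x,y}$, so it is the determinantial module $\mathsf D(x\lambda,y\lambda)$.
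\end{corollary}

\begin{proof}
By Lemma \ref{hulllemma}, any simple module occurring in $D_{x,y}$ has this property. By Lemma \ref{Demazurelemma}(1), any module with this property has character proportional to $D_{x,y}$.
\end{proof}

\subsection{Restriction to a piece}

Let $L$ be the simple module with polytope $P$. Let $[u,v]$ be active with rational datum $(\lambda,\nu)$, and let $u\le x\le y\le v$. The main point is the following.

\begin{prop}\label{wordprop}
Some word of $L$ passes through both $\mu_x$ and $\mu_y$.
\end{prop}

\begin{proof}
Case 1: $\lambda$ is integral. Write $\Res_{\mu_x}L=L'\boxtimes L''$. We have $\nu-P\subset C_\lambda$ and $\nu-\mu_x=x\lambda$. So Lemma \ref{Demazurelemma} provides weight vectors $\xi,\eta\in V(\lambda)$, with $\eta$ of weight $\nu$, such that
$$\ch L'(\jj)=(\vv_{x\lambda},f_\jj\eta),\qquad \ch L''(\jj)=(\xi,f_\jj\vv_{x\lambda}).$$
Define $\phi(\jj)=(\xi,f_\jj\eta)$. Extremal weight spaces are lines. So if $w\in[u,v]$ and $\jj'$ has weight $\mu_w$, then
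\begin{equation}\label{factor}
\phi(\jj'\jj'')=(\vv_{w\lambda},f_{\jj'}\eta)\,(\xi,f_{\jj''}\vv_{w\lambda}).
\end{equation}
Taking $w=x$ shows that $\phi$ and $\ch L$ agree on all words through $\mu_x$.

Expand $\phi$ in simple characters. By Lemma \ref{hulllemma}, every simple module that occurs has its polytope in $\Pol(\phi)\subset\nu-C_\lambda$. Such a polytope either misses $\mu_x$ or has it as a vertex. Comparing restrictions at $\mu_x$ and using Lemma \ref{vertexlemma}(1), we find that $\ch L$ occurs in $\phi$ with coefficient $1$.

Lemma \ref{hulllemma} now gives $\mu_y\in\Pol(\phi)$. Since $\mu_y$ is a vertex of $\nu-C_\lambda$, some word of $\phi$ passes through it. By \eqref{factor} with $w=y$, there is a word $\jj''$ with $(\xi,f_{\jj''}\vv_{y\lambda})\neq0$. For any word $\jj'$ of $D_{x,y}$ we then have
$$\ch L''(\jj'\jj'')=D_{x,y}(\jj')\,(\xi,f_{\jj''}\vv_{y\lambda})\neq0 .$$
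Putting a word of $L'$ in front gives the required word.

Case 2: $\lambda$ is rational. Choose $k$ with $k\lambda$ integral. The words of $L^{\circ k}$ are the shuffles of $k$ words of $L$, so its polytope is $kP$. By Lemma \ref{vertexlemma}(3), one of them passes through all the points $k\mu_{\sigma_l}$. Let $\tilde L$ be a composition factor having this word. Then $\Pol(\tilde L)$ is an MV polytope that lies in $kP$ and contains these vertices. By Proposition \ref{chartprop} it equals $kP$.

The interval $[u,v]$ is active in $kP$ with datum $(k\lambda,k\nu)$. By Case 1, a word of $\tilde L$ passes through $k\mu_x$ and $k\mu_y$. It is a shuffle of $k$ words of $L$. As $\mu_x$ and $\mu_y$ are vertices of $P$, each of these $k$ words passes through both of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KLRthm}]
By Proposition \ref{wordprop} and Lemma \ref{vertexlemma}(2), the restriction is a simple module $L_x\boxtimes L_{x,y}\boxtimes L^y$. We have $\mu_x+\Pol(L_{x,y})\subset P$, and therefore
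$$kx\lambda-\Pol(L_{x,y}^{\circ k})\subset C_{k\lambda}.$$
By Corollary \ref{uniquesimple}, every composition factor of $L_{x,y}^{\circ k}$ is $\mathsf D(kx\lambda,ky\lambda)$. So
$$[L_{x,y}]^k=c\,[\mathsf D(kx\lambda,ky\lambda)]$$
in the Grothendieck ring, for some integer $c\geq1$. Modulo any prime, this ring is a domain in which $[L_{x,y}]\neq0$. Hence $c=1$. Taking $k$ even shows that $L_{x,y}$ is real.
\end{proof}

The proof also explains the meaning of $\lambda$. Let $a_L\in\mathcal U$ be the element dual to $\ch L$ with respect to the basis of simple characters.

\begin{corollary}
Let $\nu$ be integral. Then $\lambda(\nu)$ is the least dominant integral weight $\kappa$, in the dominance order, such that $a_LV(\kappa)_\nu\neq0$.
\end{corollary}

\begin{proof}
In Case 1 above we found $(\xi,a_L\eta)=1$, so $a_LV(\lambda)_\nu\neq0$. Conversely, suppose that $a_LV(\kappa)_\nu\neq0$. Then $\ch L$ occurs in a matrix coefficient whose polytope lies in $\nu-C_\kappa$. By Lemma \ref{hulllemma}, $u\lambda=\nu-\mu_u\in C_\kappa$, so $\lambda\le\kappa$.
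\end{proof}

\section{Connections with preprojective algebras}

In this section $G$ is simply laced, and modules are finite-dimensional over $\C$. Dimension vectors lie in $Q_+$. If $X$ is generic in an irreducible component of the variety of $\Pi$-modules, then $\Pol(X)$ is an MV polytope, and every MV polytope arises in this way \cite{BK,BKT}.

\subsection{Inclusions of submodules}

For submodules $Y,Y'$ of any module $X$ we have
$$\udim(Y\cap Y')+\udim(Y+Y')=\udim Y+\udim Y'.$$
So the submodules whose dimension vectors lie on a given face of $\Pol(X)$ are closed under intersection. It follows that each vertex comes from a unique submodule. It also follows that the submodules at the ends $\mu,\mu'$ of an edge are nested when $\mu'-\mu\in Q_+$.

Let $\varphi_X(\jj)$ be the Euler characteristic of the variety of composition series of $X$ whose factors, read from the socle, are $S_{j_1},\dots,S_{j_d}$. By Lusztig's construction \cite{Lus}, we have $\varphi_X\in A$. Moreover $\varphi_X\neq0$. Indeed, suppose that the $S_i$-isotypic part $Y$ of the socle has dimension $c>0$. Then $\varphi_X(i^c\jj)=c!\,\varphi_{X/Y}(\jj)$, and we conclude by induction.

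\begin{prop}\label{inclusionprop}
Suppose that $\Pol(X)=P$ is an MV polytope, and that $x\le y$ lie in a common active interval. Then $X_x\subset X_y$.
\end{prop}

\begin{proof}
Write $\varphi_X=\sum c_N\ch N$, where $N$ runs over simple KLR modules. By Lemma \ref{hulllemma}, $c_N\neq0$ implies $\Pol(N)\subset P$.

The submodules $X_{\sigma_l}$ form a filtration of $X$. By their uniqueness, for words $\jj_l$ of weight $\mu_{\sigma_l}-\mu_{\sigma_{l-1}}$ we have
$$\varphi_X(\jj_1\cdots\jj_n)=\prod_l\varphi_{X_{\sigma_l}/X_{\sigma_{l-1}}}(\jj_l).$$
So some word of $\varphi_X$ passes through all the $\mu_{\sigma_l}$. It is a word of some $N$ with $c_N\neq0$, and Proposition \ref{chartprop} gives $\Pol(N)=P$. Thus $c_L\neq0$.

Now restrict all the modules $N$ with $c_N\ne0$ along $\mu_x$ and $\mu_y$. By Lemma \ref{vertexlemma}(2), the nonzero restrictions are simple and pairwise distinct. That of $L$ is nonzero by Proposition \ref{wordprop}. Hence a word of $\varphi_X$ passes through $\mu_x$ and $\mu_y$. So $X$ has a composition series containing both $X_x$ and $X_y$.
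\end{proof}

\subsection{Identification of the subquotients}

Fix a dominant integral $\lambda$. For $\zeta,\zeta'\in W\lambda$, say that a module $Y$ has \emph{type} $(\zeta,\zeta')$ if
$$\udim Y=\zeta-\zeta'\qquad\text{and}\qquad\zeta-\Pol(Y)\subset C_\lambda .$$

\begin{prop}\label{uniqueprop}
Up to isomorphism there is at most one module of each type, and it is rigid.
\end{prop}

\begin{proof}
We use induction on the height of $\lambda-\zeta'$. If $\zeta'=\lambda$, then $Y=0$. Otherwise choose $i$ with $b=-h_i(\zeta')>0$, and put $a=h_i(\zeta)$.

Let $\tilde Y$ be the direct sum of the spaces $Y_j$ over the neighbors $j$ of $i$. With suitable signs, the arrows at $i$ form a complex
$$Y_i\xrightarrow{\ d\ }\tilde Y\xrightarrow{\ d'\ }Y_i .$$
Let $n_0,n_1,n_2$ be the dimensions of its cohomology spaces. Then
\begin{equation}\label{euler}
n_0-n_1+n_2=h_i(\udim Y)=a+b .
\end{equation}
The module $Y$ has a submodule $S_i^{n_0}$ and a quotient $S_i^{n_2}$. So $\zeta-n_0\alpha_i$ and $\zeta'+n_2\alpha_i$ lie in $C_\lambda$. Comparing norms gives $n_0\le\max(a,0)$ and $n_2\le b$.

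Case 1: $a\geq0$. By \eqref{euler}, $n_2=b$ and $n_1=0$. Let $Y'\subset Y$ be the submodule obtained by replacing $Y_i$ with $\im d'$. It has type $(\zeta,s_i\zeta')$, so it is unique by induction.

Choose a complement $E$ of $Y'_i$ in $Y_i$; it has dimension $b$. Then $Y$ is determined by $Y'$ and the map $d|_E:E\to\ker d'$. By changing the complement, we can add to this map an arbitrary map into $d(Y_i')$. So only the induced map $E\to\ker d'/d(Y'_i)$ matters. It is surjective because $n_1=0$. Any two such surjections differ by an automorphism of $E$. Hence $Y$ is unique.

Case 2: $a<0$. Now $d$ is injective, and \eqref{euler} gives $n_1\le|a|$. Choose $\psi:\tilde Y\to\C^{|a|}$ which vanishes on $\im d$ and is injective on $\ker d'/\im d$. Define $\hat Y$ by replacing $Y_i$ with $Y_i\oplus\C^{|a|}$, and $d,d'$ with $\hat d=(d,0)$ and $\hat d'=(d',\psi)$. We have $\hat d'\hat d=0$ and $\hat d\hat d'=dd'$, so $\hat Y$ is a $\Pi$-module. Moreover
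$$\ker\hat d=\C^{|a|},\qquad\ker\hat d'=\im\hat d,\qquad \udim\hat Y=s_i\zeta-\zeta'.$$
The module $Y$ is the quotient of $\hat Y$ by the $S_i$-isotypic part of its socle. So by Case 1 it suffices to show that $\hat Y$ has type $(s_i\zeta,\zeta')$.

Let $K\subset\hat Y$ be a submodule, and define $\tilde K\subset\tilde Y$ as above. Let $K^+\supset K$ be the submodule obtained by replacing $K_i$ with $\hat d^{-1}(\tilde K)$. It contains $\C^{|a|}$, so
$$\eta:=s_i\zeta-\udim K^+=\zeta-\udim(K^+/\C^{|a|})\in C_\lambda .$$
Put $q=\dim(\tilde K\cap\ker\hat d')$. Then $\dim K_i^+=|a|+q$ and $\dim K_i\geq\dim\tilde K-q$. Therefore
$$0\le\dim K_i^+-\dim K_i\le|a|+2q-\dim\tilde K=-h_i(\eta).$$
This says that $s_i\zeta-\udim K$ lies on the segment from $\eta$ to $s_i\eta$. Hence it lies in $C_\lambda$, as required.

For rigidity, note that having a submodule of a given dimension vector is a closed condition. So the modules of type $(\zeta,\zeta')$ form an open subset of the module variety. We have shown that this subset is empty or a single orbit. A $\Pi$-module with an open orbit is rigid \cite[Corollary 3.15]{GLS}.
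\end{proof}

\begin{proof}[Proof of Theorem \ref{prethm}]
The inclusion is Proposition \ref{inclusionprop}. Put $\kappa=k\lambda$, and consider types with respect to $\kappa$. We have $\mu_x+\Pol(X_y/X_x)\subset P$, and $\Pol$ takes direct sums to Minkowski sums. Hence $(X_y/X_x)^{\oplus k}$ has type $(x\kappa,y\kappa)$.

The module $I(\kappa)$ has a submodule of dimension vector $\beta$ exactly when $\kappa-\beta$ is a weight of $V(\kappa)$ \cite{ST}. So its polytope is $\kappa-C_\kappa$. This is an MV polytope, since an injective module is rigid and therefore generic. The interval $[e,w_0]$ is active in it, so $I_{x\kappa}\subset I_{y\kappa}$, and the quotient also has type $(x\kappa,y\kappa)$.

By Proposition \ref{uniqueprop}, the two modules are isomorphic and rigid. The direct summand $X_y/X_x$ is then rigid too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chaincoro}]
By Proposition \ref{wordprop} and splicing, a word of $L$ passes through all the $\mu_{x_l}$. The restriction is simple by Lemma \ref{vertexlemma}(2). Its factors are the modules $L_{x_{l-1},x_l}$ by transitivity of restriction. By adjunction, $L$ is a quotient of their convolution product. The last statement follows from Theorem \ref{prethm}.
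\end{proof}

\section{Examples}

We write $\lambda=(h_1(\lambda),h_2(\lambda))$ in rank two.

\begin{example}
Let $G=SL_3$ and $\vartheta=\alpha_1+\alpha_2$. For integers $a>c>0$ and $b>0$, consider the MV hexagon with
\begin{gather*}
\mu_{s_1}=a\alpha_1,\qquad\mu_{s_1s_2}=a\alpha_1+b\vartheta,\qquad \mu_{w_0}=a\alpha_1+b\vartheta+c\alpha_2,\\
\mu_{s_2}=b\alpha_2,\qquad\mu_{s_2s_1}=b\alpha_2+c\vartheta.
\end{gather*}
The diagonal from $\mu_{s_2}$ to $\mu_{s_1s_2}$ cuts it into two trapezoids. They are the pieces of $[e,s_1s_2]$, with $\lambda=(a,b)$, and of $[s_2,w_0]$, with $\lambda=(c,a+b-c)$. The corresponding fixed components of the MV cycle are a Schubert surface and an opposite Schubert surface in $SL_3/B$.

The generic module is $X=S_1^{a-c}\oplus I_1^{c}\oplus I_2^{b}$, where $I_j$ is the injective hull of $S_j$. We have
$$X_{s_2}=S_2^b\ \subset\ X_{s_1s_2}=S_1^a\oplus I_2^b,$$
with quotient $S_1^{a+b}$, although $s_2$ and $s_1s_2$ are incomparable in the right weak order. The other Bruhat cover of this kind, $s_1<s_2s_1$, lies in no active interval. Here $X_{s_1}\not\subset X_{s_2s_1}$, because $a>c$. So the hypothesis of Theorem \ref{prethm} cannot be dropped.
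\end{example}

\begin{example}\label{B2}
Let $\mathfrak g^\vee$ have type $B_2$, with $\alpha_1$ short. Let $P$ be the rectangle with vertices
$$0,\qquad 2\alpha_1,\qquad \alpha_1+\alpha_2,\qquad 3\alpha_1+\alpha_2 .$$
It is the polytope of $L=L(121)\circ L(1)$, where $L(121)$ and $L(1)$ are the simple modules with the single words $121$ and $1$. All four vertices are equidistant from the center $\nu$, and $\nu=s_2\lambda$ for $\lambda=(1,\frac12)$. As in the proof of Theorem \ref{KLRthm}, we get
$$L\circ L\cong\mathsf D(2s_2\lambda,\ 2s_1s_2s_1\lambda).$$
So $L$ is simple and $P$ is an MV polytope. It is a single piece, that of $[s_2,s_1s_2s_1]$, whose only datum is $(\lambda,\nu)$. Thus the exponent $k$ in Theorem \ref{KLRthm} is needed.
\end{example}

\begin{thebibliography}{KKOP}

\bibitem[And]{And} J. Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. 116 (2003).

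\bibitem[Bau]{Bau} P. Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, preprint.

\bibitem[BK]{BK} P. Baumann and J. Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory 16 (2012).

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997).

\bibitem[BDK]{BDK} J. Boretsky, K. Dykes and J. Kamnitzer, \emph{Subdivisions of MV polytopes and permutohedra}, arXiv:2612.09254.

\bibitem[BEW]{BEW} J. Boretsky, C. Eur and L. Williams, \emph{Polyhedral and tropical geometry of flag positroids}, Algebra Number Theory 18 (2024).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015).

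\bibitem[GY]{GY} K. Goodearl and M. Yakimov, \emph{Poisson structures on affine spaces and flag varieties II}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[Jos]{Jos} A. Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[Kam]{Kam} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).

\bibitem[KSZ]{KSZ} M. Kapranov, B. Sturmfels and A. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. 67 (1992).

\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categories associated with strata of flag manifolds}, Adv. Math. 328 (2018).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I, II}, Represent. Theory 13 (2009); Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Kle]{Kle} A. Kleshchev, \emph{Cuspidal systems for affine Khovanov--Lauda--Rouquier algebras}, Math. Z. 276 (2014).

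\bibitem[KZ]{KZ} M. Kogan and A. Zelevinsky, \emph{On symplectic leaves and integrable systems in standard complex semisimple Poisson--Lie groups}, Int. Math. Res. Not. (2002).

\bibitem[Lec]{Lec} B. Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. 300 (2016).

\bibitem[Lus]{Lus} G. Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. 151 (2000).

\bibitem[McN]{McN} P. McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. 707 (2015).

\bibitem[NS]{NS} S. Naito and D. Sagaki, \emph{Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal}, Adv. Math. 221 (2009).

\bibitem[Pol]{Polo} P. Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque 173--174 (1989).

\bibitem[ST]{ST} A. Savage and P. Tingley, \emph{Quiver grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. 251 (2011).

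\bibitem[TW]{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. 152 (2016).

\end{thebibliography}

\end{document}
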